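\documentclass[10pt,prd,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{Sharp bounds on the transition probability and phase transition rate\\ of Reissner-Nordstr\"om-AdS black holes beyond the dilute instanton gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The transition between the small and the large RNAdS black holes has been described by a dilute gas of instantons, which gives a single exponential law and requires a high free energy barrier. We remove this approximation. At every charge, pressure and temperature, the normalized transition probability across the best dividing radius lies between $1-e^{-kt}$ and $\erf\sqrt{kt}$, where $k$ is the exact kinetic rate. One explicit integral, maximized over the dividing radius, determines $k$ within a factor of two. Its $n$-fold analogue determines $k$ within a factor that tends to one independently of the landscape. These bounds follow from a spectral inequality for all Markov dynamics with detailed balance, and their constants are optimal among one-dimensional landscapes. In the two-phase region we also bound the error of the dilute gas law explicitly, and we compute the rate to any power of the instanton weight.
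\end{abstract}

\maketitle

\section{Introduction}

A black hole has an entropy proportional to its horizon area~\cite{Bek} and radiates at a definite temperature~\cite{Haw}. In anti-de Sitter (AdS) space it can be in equilibrium with a bath and can undergo phase transitions~\cite{HP}. The Reissner-Nordstr\"om-AdS (RNAdS) black hole at fixed charge has a small and a large phase, separated by a first order line that ends at a critical point, as in the van der Waals fluid~\cite{CEJM,KM}.

The kinetics of this transition has been modeled as a diffusion of the horizon radius on a free energy landscape~\cite{LW,LZW}. Liu and Wang~\cite{LiuWang} evaluated the corresponding path integral by summing a gas of noninteracting instantons. They found the probability
\begin{equation}
\frac{M_1}{M_1+M_2}\left[1-e^{-(M_1+M_2)t}\right]
\label{dilute}
\end{equation}
for the passage from the small to the large black hole, where $M_1$ and $M_2$ are the forward and backward rates. With the Gaussian fluctuations included, these rates take the Kramers form~\cite{Kramers}. Later work has used the phase space path integral~\cite{LLW}, Kramers rates and first passage times~\cite{XWY,MWX}, and numerical solutions and local scaling arguments near the spinodal and critical points~\cite{LZYMW,AP}.

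Equation~(\ref{dilute}) comes without an error estimate. This matters, since the barrier at coexistence is only about three times the temperature for the parameters of~\cite{LiuWang}, and it disappears at the spinodal and critical points. There the Gaussian rates vanish, although the true relaxation rate does not.

The general theory of rates fills this gap only in part. Finite barrier corrections~\cite{Talkner} and the rigorous versions of the Kramers formula~\cite{HKN,BGK} are asymptotic statements for high barriers. For an arbitrary barrier, the basic estimate of Muckenhoupt and Chen encloses the rate within a factor of four, and it can be refined by iteration~\cite{Muck,Chen}. Cheeger's inequality~\cite{Cheeger,Mont} relates the rate to the flow across the best dividing surface, but it is informative only at short times. The closest result is due to Hermon~\cite{Hermon}. He showed that the relaxation time of a reversible chain is comparable, up to absolute constants, with stationary hitting times of sets, and he obtained a variant of Cheeger's inequality that loses only a constant factor.

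In this paper we find the optimal statement that replaces Eq.~(\ref{dilute}) when the barrier is arbitrary. The main result is the spectral inequality~(\ref{master}). It gives the two-sided law~(\ref{law}) for the transition probability at all times, and the bounds~(\ref{hier}) for the rate. The first of these rate bounds has the factor two in place of four, and the later ones converge at a speed independent of the landscape. The proof uses Cheeger's idea of sweeping through the level sets of a trial function, and the use of Jensen's inequality on a family of trial states due to Berezin and Lieb~\cite{Berezin,Lieb}. To our knowledge, the family used here and the resulting sharp inequalities are new.

The paper is organized as follows. Section~\ref{thermo} recalls the landscape. Section~\ref{kinetics} derives the bounds, shows that they are optimal, and specializes them to the different regions of the RNAdS phase diagram. Section~\ref{concl} contains the conclusions. Two technical estimates are proved in the appendices.

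\section{Thermodynamics of RNAdS black hole and the shape of the landscape}
\label{thermo}

We set Newton's and Boltzmann's constants to one. A black hole of horizon radius $r$ and charge $q>0$ at pressure $P=-\Lambda/8\pi>0$ has mass $m=r/2+4\pi Pr^3/3+q^2/2r$ and entropy $S=\pi r^2$. In a bath at temperature $T=1/\beta$, its generalized free energy is~\cite{LZW}
\begin{equation}
G(r)=m-TS=\frac r2+\frac{4\pi}{3}Pr^3+\frac{q^2}{2r}-\pi Tr^2 .
\end{equation}
The radius ranges over $r\ge r_{ex}$, where $r_{ex}$ is the extremal radius at which the Hawking temperature $T_H$ vanishes. Since $G'=2\pi r(T_H-T)$, the stationary points are the on-shell black holes, and they all lie above $r_{ex}$.

The critical point is at $r_c=\sqrt6\,q$, $P_c=1/96\pi q^2$ and $T_c=\sqrt6/18\pi q$~\cite{KM}. With $x=r/r_c$,
\begin{equation}
\begin{aligned}
\beta G&=N\mathcal G(x),\qquad N=\frac{3\pi q^2T_c}{2T},\\
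\mathcal G(x)&=\frac{P}{P_c}x^3-\frac{4T}{T_c}x^2+6x+\frac1x .
\end{aligned}
\label{scale}
\end{equation}
The weak noise limit is therefore $q\to\infty$ at fixed $P/P_c$ and $T/T_c$. This is the meaning of ``large $q$'' below.

For $P<P_c$ and $T$ between the spinodal temperatures $T_{min}$ and $T_{max}$, there are two minima $r_s<r_l$ and a maximum $r_m$ between them. We call this the two-phase region. There the quartic $2r^2G'=8\pi Pr^4-4\pi Tr^3+r^2-q^2$ factorizes, and
\begin{equation}
G'=\frac{4\pi P}{r^2}(r-r_s)(r-r_m)(r-r_l)(r+r_0).
\label{factor}
\end{equation}
The quartic has no linear term, so $1/r_0=1/r_s+1/r_m+1/r_l$. In particular, $0<r_0<r_s$.

\section{Transition probability and phase transition rate of RNAdS black hole}
\label{kinetics}

\subsection{The exact transition probability}

As in~\cite{LiuWang}, the radius obeys
\begin{equation}
\dot r=-D\beta G'(r)+\eta(t),\quad \langle\eta(t)\eta(t')\rangle=2D\delta(t-t'),
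\end{equation}
where $\eta$ is Gaussian white noise. The boundary $r_{ex}$ is reflecting. Let $p(r)\propto e^{-\beta G(r)}$ be the normalized equilibrium density, $F(r)=\int_{r_{ex}}^rp$ and $\bar F=1-F$. The full path integral is the kernel of $e^{-Ht}$, where
\begin{equation}
Hf=-\frac1p\,(Dpf')' .
\end{equation}
This operator is self-adjoint for $\langle u,v\rangle=\int u^*v\,p\,dr$. Its quadratic form is
\begin{equation}
\begin{aligned}
\E(f)&=\int D|f'|^2p\,dr\\
&=\lim_{t\to0}\frac1{2t}\left\langle|f(r(t))-f(r(0))|^2\right\rangle ,
\end{aligned}
\label{form}
\end{equation}
where the last average is over equilibrium trajectories. Since $G$ grows like $r^3$, the spectrum is discrete, $0<\lambda_1<\lambda_2<\dots$, with normalized eigenfunctions $1,\phi_1,\phi_2,\dots$. The exact total kinetic rate is
\begin{equation}
k=\lambda_1=\inf_f\frac{\E(f)}{\Var f}.
\label{gap}
\end{equation}

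Choose a dividing radius $c$, and call the black hole small if $r\le c$ and large otherwise. The equilibrium populations are $p_s=F(c)$ and $p_l=\bar F(c)$. Define
\begin{equation}
\chi_c=\mathbf 1_{r>c}-p_l,\qquad e_c=\frac{\chi_c}{\sqrt{p_sp_l}},
\end{equation}
so that $e_c$ has zero mean and unit norm. Let the black hole start in local equilibrium in the small phase. The probability of finding it large at time $t$ is $\langle\mathbf 1_{r\le c},e^{-Ht}\mathbf 1_{r>c}\rangle/p_s$, which equals
\begin{equation}
\begin{aligned}
P_{s\to l}(t;c)&=p_l\,[1-C_c(t)],\\
C_c(t)&=\langle e_c,e^{-Ht}e_c\rangle=\int e^{-\lambda t}\,d\sigma_c(\lambda).
\end{aligned}
\label{exact}
\end{equation}
Here $\sigma_c$ is the spectral measure of $e_c$, a probability measure on $[k,\infty)$. This is the usual correlation function of rate theory~\cite{Chandler}.

If $\sigma_c$ were a point mass at $k$, Eq.~(\ref{exact}) would be Eq.~(\ref{dilute}) with
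\begin{equation}
M_1=p_lk,\qquad M_2=p_sk .
\label{rates}
\end{equation}
We take Eq.~(\ref{rates}) as the definition of the exact rates. To go beyond the dilute gas, we must find how far $\sigma_c$ can spread above $k$.

\subsection{The sharp bounds on the transition probability}
\label{main}

The derivation in this subsection uses only the self-adjointness of $H$, the last expression in Eq.~(\ref{form}), and $k>0$. It therefore applies to any Markov process in detailed balance with a positive gap.

Let $f$ be a real function with $\Var f=1$ and $R=\E(f)<\infty$. Let $Q(y)$ be the equilibrium probability that $f>y$. The level $y$ always runs over the open interval between the essential infimum and supremum of $f$, where $0<Q<1$. Put
\begin{equation}
\chi^y=\mathbf 1_{f>y}-Q(y),\qquad e^{(y)}=\frac{\chi^y}{\sqrt{Q(1-Q)}},
\end{equation}
and let $\sigma^y$ be the spectral measure of $e^{(y)}$. For $y\le y'$,
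\begin{equation}
\langle\chi^y,\chi^{y'}\rangle=[1-Q(y)]\,Q(y').
\label{cov}
\end{equation}
We introduce
\begin{equation}
b(y)=\int_y^\infty Q(y')\,dy',\qquad \rho(y)=2[1-Q(y)]\,b(y).
\end{equation}
The function $b$ is positive, has derivative $-Q$ almost everywhere, and tends to zero at the upper end of the interval. For real $\xi$, our trial states are
\begin{equation}
g_\xi=\int b(y)^{i\xi}\,\chi^y\,dy .
\label{trial}
\end{equation}
They have zero mean, and $g_0=f-\langle f\rangle$. For any fixed level $y_0$ we have $\int|\chi^y|dy\le|f-y_0|+\langle|f-y_0|\rangle$. The right side is square integrable, which justifies the interchanges of integrals below. The states have three properties.

\emph{Energy.} The difference $g_\xi(r)-g_\xi(r')$ is the integral of a function of modulus one from $f(r')$ to $f(r)$. Hence $|g_\xi(r)-g_\xi(r')|\le|f(r)-f(r')|$, and Eq.~(\ref{form}) gives
\begin{equation}
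\E(g_\xi)\le R .
\label{energy}
\end{equation}

\emph{Norm.} Since $b'=-Q$,
\begin{equation}
\int_y^\infty Q(y')\,b(y')^{i\xi}dy'=\frac{b(y)^{1+i\xi}}{1+i\xi}.
\end{equation}
Together with Eq.~(\ref{cov}), this gives
\begin{equation}
\|g_\xi\|^2=2\,{\rm Re}\int\frac{(1-Q)\,b}{1+i\xi}\,dy=\frac{\int\rho\,dy}{1+\xi^2}.
\end{equation}
At $\xi=0$ the left side is one, so $\rho$ is a probability density. Thus $\hat g_\xi=\sqrt{1+\xi^2}\,g_\xi$ has unit norm. By Eq.~(\ref{energy}), its spectral measure $\hat\sigma_\xi$ satisfies
\begin{equation}
\int\lambda\,d\hat\sigma_\xi(\lambda)\le R\,(1+\xi^2).
\label{mean}
\end{equation}

\emph{Completeness.} Take any square integrable $v$. In the variable $u=\ln b(y)$, for which $|dy|=(b/Q)|du|$, the overlap $\langle v,g_\xi\rangle$ is the Fourier transform of $\langle v,\chi^y\rangle\,b/Q$. Plancherel's theorem gives
\begin{equation}
\begin{aligned}
\int\frac{d\xi}{\pi}\,|\langle v,g_\xi\rangle|^2
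&=2\int|\langle v,\chi^y\rangle|^2\,\frac bQ\,dy\\
&=\int|\langle v,e^{(y)}\rangle|^2\rho(y)\,dy .
\end{aligned}
\end{equation}
We sum this identity over an orthonormal basis of the range of any spectral projector of $H$. The result is an identity between measures,
\begin{equation}
\int\sigma^y\,\rho(y)\,dy=\int\frac{d\xi}{\pi(1+\xi^2)}\,\hat\sigma_\xi .
\label{mix}
\end{equation}

Now let $\Phi$ be any nonnegative, nonincreasing, convex function on $(0,\infty)$. Jensen's inequality and Eq.~(\ref{mean}) give $\int\Phi\,d\hat\sigma_\xi\ge\Phi(R(1+\xi^2))$. Inserting this in Eq.~(\ref{mix}), we obtain our main result,
\begin{equation}
\boxed{\int\! dy\,\rho(y)\!\int\!\Phi\,d\sigma^y\ge\int_{-\infty}^{\infty}\!\frac{\Phi\big(R(1+\xi^2)\big)}{\pi(1+\xi^2)}\,d\xi .}
\label{master}
\end{equation}
The weight $\rho$ does not depend on $\Phi$.

With one order parameter we may replace $f$ by $\int^r|f'|$, which has the same energy and no smaller variance. The infimum~(\ref{gap}) can therefore be restricted to nondecreasing functions, whose level sets are the sets $r>c$. An average cannot exceed a supremum. Letting $R\to k$, and recalling that $\sigma_c$ is supported in $[k,\infty)$, we find
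\begin{equation}
\int\frac{\Phi\big(k(1+\xi^2)\big)}{\pi(1+\xi^2)}\,d\xi\le\sup_c\int\Phi\,d\sigma_c\le\Phi(k).
\label{sup}
\end{equation}
For a general process, the same holds with the supremum taken over all partitions into two sets. This covers radius dependent friction, jump dynamics, and overdamped motion on landscapes with several order parameters, such as those of~\cite{GB,dyonic}.

Take $\Phi=e^{-\lambda t}$. We have
\begin{equation}
\int\frac{e^{-a(1+\xi^2)}}{\pi(1+\xi^2)}\,d\xi=\erfc\sqrt a,
\end{equation}
because both sides equal one at $a=0$ and have derivative $-e^{-a}/\sqrt{\pi a}$. Hence, for all $q$, $P$, $T$ and $t$,
\begin{equation}
\boxed{1-e^{-kt}\le\inf_c\frac{P_{s\to l}(t;c)}{p_l(c)}\le\erf\sqrt{kt}.}
\label{law}
\end{equation}

The left inequality is the elementary one. It says that the dilute gas law with the exact rate is a lower bound for every dividing radius. The right inequality says that, however low the barrier, fast recrossings cannot raise the probability above $\erf\sqrt{kt}$ at the best dividing radius. This radius may depend on $t$. The average over $\rho$ with $f=\phi_1$ obeys both bounds at all times simultaneously.

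For comparison, Cheeger's inequality in the form given in~\cite{Mont}, applied to the kernel $e^{-Ht}$, yields the upper bound $2\sqrt{1-e^{-kt}}$. This exceeds one, and so says nothing, once $kt>\ln(4/3)$. Equation~(\ref{law}) remains informative at all times, and its two sides approach one with the same exponential rate.

\subsection{The kinetic rates and the optimality of the bounds}

To compute $k$, we use the moments
\begin{equation}
\tau_n(c)=\langle e_c,H^{-n}e_c\rangle=\int\lambda^{-n}d\sigma_c(\lambda).
\end{equation}
They can be written as explicit integrals. Let
\begin{equation}
\Gamma(r,r')=\langle\chi_r,\chi_{r'}\rangle=F(\min(r,r'))\,\bar F(\max(r,r')),
\end{equation}
and $d\mu=dr/(Dp)$. Integrating $Hu=\chi_c$ once gives $Dpu'=\Gamma(r,c)$. A function of zero mean satisfies $u=\int u'(r)\chi_r\,dr$. Thus $H^{-1}\chi_c=\int\Gamma(c,r)\chi_r\,d\mu(r)$, and by iteration
\begin{equation}
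\tau_n(c)=\int\frac{\Gamma(c,r_1)\Gamma(r_1,r_2)\cdots\Gamma(r_n,c)}{\Gamma(c,c)}\prod_{i=1}^nd\mu(r_i).
\label{taun}
\end{equation}
In particular,
\begin{equation}
\tau_1(c)=\frac{p_l}{p_s}\int_{r_{ex}}^c\frac{F^2}{Dp}\,dr+\frac{p_s}{p_l}\int_c^\infty\frac{\bar F^2}{Dp}\,dr .
\label{tau1}
\end{equation}
This is the integrated correlation time of the population. Integrals of this kind are classical in diffusion kinetics~\cite{SSS}, and similar ones appear in Chen's iteration~\cite{Chen}. What we add is a guarantee of their accuracy.

Take $\Phi=\lambda^{-n}$ in Eq.~(\ref{sup}), and use
\begin{equation}
\int\frac{d\xi}{\pi(1+\xi^2)^{n+1}}=\frac1{4^n}\binom{2n}{n}\equiv\gamma_n .
\end{equation}
With $k_n=[\sup_c\tau_n(c)]^{-1/n}$, we obtain for every $n\ge1$
\begin{equation}
\boxed{\gamma_n^{1/n}\,k_n\le k\le k_n .}
\label{hier}
\end{equation}
The case $n=1$ reads
\begin{equation}
\sup_c\tau_1(c)\le\frac1k\le2\sup_c\tau_1(c).
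\label{two}
\end{equation}
Since $\gamma_n\ge1/(2\sqrt n)$, the relative error $1-k/k_n$ is at most $\ln(4n)/2n$. The convergence is therefore uniform over the whole phase diagram, including the spinodal lines, the critical point and the supercritical region.

We now show that these constants cannot be improved. Consider the landscape $\beta G=2\ln\cosh(r/2)$ on the real line, with $D=1$. Then $F=1/(1+e^{-r})$ and $p=F\bar F$. The operator $H$ is unitarily equivalent to $-\partial_r^2+\frac14-\frac12{\rm sech}^2(r/2)$. This P\"oschl-Teller operator has a single bound state, at zero, and a continuum starting at $1/4$. Hence $k=1/4$. Moreover,
\begin{equation}
\Gamma(r,r')=\sqrt{p(r)p(r')}\;e^{-|r-r'|/2}.
\end{equation}
All factors of $p$ cancel in Eq.~(\ref{taun}), which becomes a convolution. For every $c$,
\begin{equation}
\tau_n(c)=\int\frac{d\kappa}{2\pi}\left(\tfrac14+\kappa^2\right)^{-n-1}=\gamma_n\,k^{-n}.
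\end{equation}
These moments determine the distribution of the bounded variable $1/\lambda$. So $\sigma_c$ is the distribution of $k(1+\xi^2)$ with $\xi$ Cauchy distributed, and the left inequality in Eq.~(\ref{sup}) is an equality for every $\Phi$.

This one landscape thus attains $\erf\sqrt{kt}$ at every time and $\gamma_n$ at every order. The opposite bounds in Eqs.~(\ref{law}) and~(\ref{hier}) are approached by the RNAdS black hole at large $q$, as we show next.

\subsection{The effects beyond the dilute gas}

In the two-phase region the natural dividing radius is $c=r_m$, and the bounds can be made much tighter. From now on $D$ is constant and we drop the argument $c=r_m$. Define
\begin{equation}
\omega=D\beta|G''(r_m)|,\qquad\epsilon=\frac{6}{\omega\tau_1}.
\end{equation}
For a real function $f$, let $f^\perp=f-\langle f\rangle-\langle e,f\rangle e$. This is $f$ minus its average over each of the two basins. In Appendix~\ref{appA} we use Eq.~(\ref{factor}) to prove that
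\begin{equation}
\|f^\perp\|^2\le\frac6\omega\,\E(f)
\label{basin}
\end{equation}
throughout the two-phase region. Separating the motion within the basins from the motion between them is a standard device~\cite{JSTV}. The point here is that the constant is explicit and needs no assumption on the barrier height.

Let $w=\langle e,\phi_1\rangle^2$ be the weight of $\sigma$ at $k$. Taking $f=\phi_1$ in Eq.~(\ref{basin}) and using $k\le1/\tau_1$ gives
\begin{equation}
1-w\le6k/\omega\le\epsilon .
\label{weight}
\end{equation}
Some nonzero combination of $\phi_1$ and $\phi_2$ is orthogonal to $e$. For this combination Eq.~(\ref{basin}) gives $\lambda_2\ge\omega/6$, so that $k/\lambda_2\le\epsilon$.

Since $\tau_1\ge w/k$ and $C(t)\ge we^{-kt}$, Eq.~(\ref{weight}) yields
\begin{equation}
\tau_1\le\frac1k\le\tau_1+\frac6\omega ,
\label{additive}
\end{equation}
and, for all $t\ge0$,
\begin{equation}
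0\le P_{s\to l}(t)-\frac{M_1}{k}\left(1-e^{-kt}\right)\le\epsilon\,p_l\,e^{-kt}.
\label{remainder}
\end{equation}
This is Eq.~(\ref{dilute}) with an explicit remainder. If $\epsilon<1$, we also have
\begin{equation}
\begin{aligned}
0\le1-k\frac{\tau_{n+1}}{\tau_n}&=\frac1{\tau_n}\int\lambda^{-n}\Big(1-\frac k\lambda\Big)d\sigma\\
&\le\frac{1-w}{w}\Big(\frac k{\lambda_2}\Big)^n\le\frac{\epsilon^{n+1}}{1-\epsilon}.
\end{aligned}
\label{ratio}
\end{equation}

To interpret these formulas, let $q$ be large. The two integrals in Eq.~(\ref{tau1}) are then dominated by the top of the barrier, where $F\simeq p_s$ and $\bar F\simeq p_l$. Laplace's method gives
\begin{equation}
\tau_1\simeq\frac{p_sp_l}{Dp(r_m)}\sqrt{\frac{2\pi}{\beta|G''(r_m)|}} .
\end{equation}
Evaluating $p_s/p(r_m)$ in the same way, we find
\begin{equation}
M_1\simeq\frac{\beta D\sqrt{G''(r_s)|G''(r_m)|}}{2\pi}\,e^{-\beta[G(r_m)-G(r_s)]},
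\label{kramers}
\end{equation}
and the same expression with $r_l$ in place of $r_s$ for $M_2$. These are the second order rates of~\cite{LiuWang}.

It follows that $\epsilon\simeq6(M_1+M_2)/\omega$ is of the size of one instanton weight, which is exponentially small in $q^2$. Equation~(\ref{additive}) thus fixes an exponentially long relaxation time to within the time scale of a single passage over the barrier. It includes every power correction to Eq.~(\ref{kramers}). Each step in the sequence $\tau_n/\tau_{n+1}$ of Eq.~(\ref{ratio}) gains one more power of the instanton weight.

The initial state in~\cite{LiuWang} is the point $r_s$ rather than local equilibrium. The difference is also controlled by $\epsilon$. Let $u=e^{-Ht}\mathbf 1_{r>r_m}$, so that $u(r)$ is the transition probability from the initial radius $r$. Its average over the small basin is $P_{s\to l}(t)$, and
\begin{equation}
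\|u^\perp\|^2=p_sp_l\,[C(2t)-C(t)^2]\le2\epsilon\,p_sp_l\,e^{-2kt}.
\end{equation}
Trajectories driven by the same noise do not cross, so $u$ is nondecreasing. On at least one side of $r_s$, it therefore differs from its basin average by at least $|u(r_s)-P_{s\to l}|$. Let $\theta p_s$ be the smaller of the equilibrium weights of $[r_{ex},r_s]$ and $[r_s,r_m]$. Then
\begin{equation}
|u(r_s)-P_{s\to l}(t)|\le\sqrt{2\epsilon p_l/\theta}\;e^{-kt},
\end{equation}
and $\theta\to1/2$ at large $q$.

\subsection{The spinodal and critical points}

On a spinodal line and at the critical point, $G''(r_m)=0$. The Gaussian rates~(\ref{kramers}) then vanish, and Eq.~(\ref{additive}) loses its content. Equations~(\ref{law}) and~(\ref{hier}) hold unchanged.

The size of $k$ at these points follows from a rescaling, given in Appendix~\ref{appB}. Let $r_*$ be the degenerate stationary point, with $j=2$ on a spinodal line and $j=3$ at the critical point. At large $q$,
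\begin{equation}
k\simeq\Lambda_jD\left(\frac{\beta|G^{(j+1)}(r_*)|}{j!}\right)^{2/(j+1)},
\label{degenerate}
\end{equation}
where $\Lambda_j>0$ is the lowest eigenvalue of $-\partial_y^2+y^{2j}/4+jy^{j-1}/2$ on the real line. Thus $k\propto Dq^{-2/3}$ on a spinodal line, and $k\simeq\Lambda_3D\sqrt{\pi/6}/q$ at the critical point. These are the scalings expected from the cubic and quartic normal forms; the quartic one was studied in~\cite{DvK}.

The exact rate at $T_{max}$ is a power of $q$, while at any fixed $T/T_c$ inside the two-phase region it is exponentially small. The fall of the rate to zero at the spinodal temperatures, seen in the Gaussian formulas of~\cite{LiuWang,XWY}, is therefore an artifact of that approximation.

\section{Conclusions}
\label{concl}

We have replaced the dilute gas description of the RNAdS phase transition by bounds that hold at every point of the phase diagram. At the best dividing radius, the normalized transition probability lies between $1-e^{-kt}$ and $\erf\sqrt{kt}$. The exact rate is determined within a factor of two by Eq.~(\ref{tau1}), and to any accuracy by Eq.~(\ref{taun}). The constants are optimal in the class of one-dimensional landscapes. In the two-phase region, the dilute gas law holds with the explicit remainder~(\ref{remainder}), and the corrections to its rate are controlled to all orders in the instanton weight.

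The results are exact statements about the stochastic model, in which $D$ remains a phenomenological parameter. The numerical constant in Eq.~(\ref{basin}) is not claimed to be optimal. The main inequality needs detailed balance in the order parameters, so it does not cover inertial dynamics or memory friction. Within that restriction it applies to other black hole transitions, with any number of order parameters.

\appendix

\section{The relaxation within a basin}
\label{appA}

We prove Eq.~(\ref{basin}). Write $U=\beta G$. Each basin consists of two slopes that meet at its minimum. The inner slope runs to $r_m$, and the outer one runs to $r_{ex}$ or to infinity. On each slope let $y$ be the distance from the minimum, so that $U_y=|U'|$.

For $r\le r_m$, the factor $(r_l-r)(r+r_0)/r^2$ in Eq.~(\ref{factor}) is positive and decreasing. For $r\ge r_m$, the factor
\begin{equation}
\frac{(r-r_s)(r+r_0)}{r^2}=1-\frac{r_s-r_0}{r}-\frac{r_sr_0}{r^2}
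\end{equation}
is positive and increasing, because $0<r_0<r_s$. Bounding each factor by its value at $r_m$ gives
\begin{equation}
D|U'(r)|\ge\omega\,\frac{|r-r_i|\,|r-r_m|}{|r_m-r_i|}
\end{equation}
in the basin of $r_i$, for $i=s,l$. Put $a=\omega/2D$. Then $U_y\ge2ay$ on an outer slope, and $U_y\ge a\min(y,\ell-y)$ on an inner slope of length $\ell$.

Let $h$ have finite energy and vanish at $y=0$. Let $X(y)\ge0$ be piecewise smooth, equal to $1/y$ near zero, and have only downward jumps. We expand $\int(h_y-Xh)^2e^{-U}dy\ge0$ and integrate the cross term by parts. The boundary term at zero vanishes, since $h^2/y\to0$. The terms from the jumps and from the far end have the favorable sign. Hence
\begin{equation}
\begin{aligned}
\int h_y^2\,e^{-U}dy&\ge\int W\,h^2e^{-U}dy,\\
W&=U_yX-X_y-X^2 .
\end{aligned}
\end{equation}
On the infinite slope we apply this to a finite interval and then remove the cutoff.

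On the outer slopes, and for $y<\ell/2$ on the inner slopes, we choose $X=1/y$. Then $W=U_y/y\ge a$. For $y>\ell/2$ on the inner slopes, we put $z=\ell-y$ and $s=az^2$, and choose $X=az/(2+s)$. Since $X<1/z$, the jump at $\ell/2$ is downward. Using $U_y\ge az$, we get
\begin{equation}
\begin{aligned}
\frac Wa&\ge\frac{s}{2+s}+\frac{2-s}{(2+s)^2}-\frac{s}{(2+s)^2}\\
&=\frac13+\frac{2(s-1)^2}{3(2+s)^2}\ge\frac13 .
\end{aligned}
\end{equation}
So $DW\ge\omega/6$ on all four slopes.

Finally, take $h=f-f(r_i)$ in the basin of $r_i$. The mean square deviation of $f$ from its basin average is no larger than its mean square deviation from $f(r_i)$. Adding the two basins gives Eq.~(\ref{basin}).

\section{The rate at the degenerate points}
\label{appB}

The eigenfunction $\phi_1$ is monotone, as noted in Sec.~\ref{main}, so we may take $\phi_1'\ge0$. Differentiating its eigenvalue equation shows that $\psi=\phi_1'e^{-U/2}$ satisfies
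\begin{equation}
D\left[-\partial_r^2+\tfrac14U'^2+\tfrac12U''\right]\psi=k\psi,\quad\psi(r_{ex})=0 .
\end{equation}
Being nonnegative and square integrable, $\psi$ is the ground state of this Schr\"odinger operator.

In the notation of Eq.~(\ref{scale}), $\mathcal G'\simeq\alpha(x-x_*)^j$ near the degenerate point, with $\alpha\neq0$. Any other zero of $\mathcal G'$ in the domain is a nondegenerate minimum. Put $y=\pm(N|\alpha|)^{1/(j+1)}(x-x_*)$, with the sign of $\alpha$, and measure energies in units of $D(N|\alpha|)^{2/(j+1)}/r_c^2$. The rescaled potential $V_N(y)$ converges uniformly on bounded sets to $y^{2j}/4+jy^{j-1}/2$.

It is also uniformly confining. In a small fixed neighborhood of $x_*$, we have $V_N\ge c_1y^{2j}-c_2|y|^{j-1}$ with positive constants independent of $N$. Near a nondegenerate minimum, the term $U''/2$ gives $V_N\ge c_3N^{1-2/(j+1)}\to\infty$. Everywhere else, $|\mathcal G'|$ is bounded away from zero and $\mathcal G''\ge-8T/T_c$, so $V_N\to\infty$ uniformly.

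Trial functions of compact support show that the upper limit of the rescaled ground state energy is at most $\Lambda_j$. The normalized ground states then have bounded kinetic energy and uniformly small tails. By Rellich's theorem, every sequence of them has a subsequence converging in $L^2$. Lower semicontinuity of the energy shows that the lower limit is at least $\Lambda_j$. This proves Eq.~(\ref{degenerate}).

The limiting operator has discrete spectrum and equals $A^\dagger A$ with $A=\partial_y-y^j/2$. The solution $\exp[y^{j+1}/2(j+1)]$ of $A\psi=0$ is not normalizable, so $\Lambda_j>0$. At the critical point, Eq.~(\ref{scale}) gives $\beta G^{(4)}(r_c)=\pi/q^2$, which yields the value quoted in the text.

\end{document}
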